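\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Token Swapping on Trees Can Be Approximated\\ Within a Factor Less Than 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of token swapping has one token on every vertex of a graph, and every token has its own destination. A swap moves two adjacent tokens past each other, and we want to deliver all tokens with as few swaps as possible. On trees, the best known approximation factor has been 2 since 1989. We prove:
\begin{enumerate}
\item For an absolute constant $\delta>0$, token swapping on trees has a deterministic polynomial-time $(2-\delta)$-approximation algorithm. This answers a question of Biniaz et al.
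\item More precisely, let $D$ be the total distance from the tokens to their destinations, so that the optimum lies between $D/2$ and $D$. For an absolute constant $\eps_0>0$, if the optimum is below $(\frac12+\eps_0)D$, then the algorithm uses at most $(1-\eps_0)D$ swaps.
\end{enumerate}
The constants are very small, and we do not compute them.
\end{abstract}

\section{Introduction}

A list can be sorted by swapping neighbouring entries, and the number of swaps needed is its number of inversions. \emph{Token swapping} is the same problem with the list replaced by a graph. Each vertex holds a token, each token has a different destination, and a \emph{swap} interchanges the tokens on the two ends of an edge. We write $\OPT$ for the least number of swaps that brings every token home. On a tree, this is the distance problem for the Cayley graph of a transposition tree~\cite{AK}, and it is NP-complete~\cite{Aich}.

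Let $D$ be the sum of the distances from the tokens to their destinations. One swap reduces $D$ by at most 2, so $\OPT\ge D/2$. Akers and Krishnamurthy~\cite{AK} showed how to use at most $D$ swaps on a tree, which is a 2-approximation. Two other 2-approximations were found independently~\cite{VP,Yam}. Biniaz et al.~\cite{Bin} asked whether the factor can be improved, and later work showed that a broad class of algorithms cannot improve it~\cite{Aich,WZ}.

\subsection{Our results}

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that token swapping on trees has a deterministic polynomial-time $(2-\delta)$-approximation algorithm.
\end{theorem}

Both bounds $D/2\le\OPT\le D$ are asymptotically tight, so neither can be improved on all instances. We show that on each instance one of them can.

\begin{theorem}\label{thm:gap}
There are a constant $\eps_0>0$ and a deterministic polynomial-time algorithm that uses at most $D$ swaps on every tree instance, and at most $(1-\eps_0)D$ swaps whenever $\OPT<(\frac12+\eps_0)D$.
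\end{theorem}

This algorithm has factor at most $\max\{2-2\eps_0,\,2/(1+2\eps_0)\}$, so Theorem~\ref{thm:main} follows. It runs five procedures with parameters from a fixed finite set and returns the best result. Our proof shows that a suitable finite set exists, but does not give it numerically.

The five procedures save swaps in five situations:
\begin{itemize}
\item an edge is used by far more tokens than the lengths of their paths (Section~\ref{sec:crowded});
\item many tokens travel together and arrive in the order in which they started (Section~\ref{sec:compact});
\item there is spare room close beside a busy path (Section~\ref{sec:side});
\item tokens that travel together fan out into many branches (Section~\ref{sec:straight});
\item there is spare room at a vertex where many tokens turn (Section~\ref{sec:hubs}).
\end{itemize}
If none of these is common, then many tokens must overtake each other with no room to do so, and $\OPT$ is well above $D/2$. An instance may mix an unbounded number of length scales, so each procedure must save swaps at all scales at once.

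\subsection{Preliminaries}

Root the tree, and let $T_v$ be the subtree of $v$. A \emph{vertical path} joins a vertex to one of its ancestors. A token $t$ has two \emph{ends}: a \emph{tail} at its start and a \emph{head} at its destination. Thus each vertex holds one tail and one head. The path of $t$ has \emph{length} $|t|$. Its highest vertex, the \emph{apex}, divides it into two \emph{arms}. An end at $v$ \emph{points up} if the other end is outside $T_v$.

A \emph{traversal} is a pair $(t,e)$ with $e$ on the path of $t$, so there are $D$ traversals. Equally many tokens traverse $e$ in the two directions. This number is the \emph{flow} $f(e)$, and $D=2\sum_e f(e)$.

We build solutions from both sides. Swapping two adjacent tails fixes the next swap from the start of the solution, and swapping two adjacent heads fixes the next swap from its end. A token is \emph{home}, or \emph{resolved}, when its two ends meet. Its vertex is then a \emph{hole}; all other vertices are \emph{live}. \emph{Reversal} means interchanging the roles of heads and tails.

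The \emph{gain} of a sequence of operations is the decrease in $D$ minus the number of swaps. A complete solution with gain $G$ has $D-G$ swaps. To \emph{exchange} two tails, or two heads, at distance $r$ means to interchange them and leave everything else in place. This takes fewer than $2r$ swaps and increases $D$ by at most $2r$, so it loses at most $4r$.

\section{Background}

\subsection{Approximation algorithms on trees}

The \emph{happy swap algorithm}~\cite{AK} uses two operations. A \emph{happy swap} brings both its tokens closer to their destinations. A \emph{shove} brings one token closer and displaces another that was home. One of these is always available, and the algorithm gains at least half the number of tokens that are not initially home. Section~\ref{sec:crowded} adds rules to this algorithm.

Vaughan and Portier~\cite{VP} work from both sides of the solution, using happy swaps of tails, happy swaps of heads, and an operation that moves a tail and a head together into a hole. The algorithm of Section~\ref{sec:compact} performs their operations in a particular order. The third known algorithm~\cite{Yam} handles one cycle of the permutation at a time.

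\subsection{Barriers}

Biniaz et al.~\cite{Bin} proved that the algorithms of~\cite{AK,Yam} have factor exactly 2, and that an optimal solution may have to move tokens that are home on leaves. Aichholzer et al.~\cite{Aich} proved the same lower bound for the algorithm of~\cite{VP}. They also showed that on $n$-vertex trees, a factor below 2 requires moving some tokens $\Omega(n^{1-\eps})$ away from their paths. Wein and Zhang~\cite{WZ} simplified the example and extended it to weighted tokens. The good solutions in these examples use leaves as temporary storage, and that idea is our starting point.

On general graphs the best known factor is 4~\cite{Mil}, and a factor below $14/13$ is NP-hard~\cite{HW}.

\subsection{Token swapping on paths}

On a path, the difference between $D$ and the number of inversions is essentially a count of crossings of the permutation, in the sense of Corteel~\cite{Cor}. Our crossed and nested pairs are analogues of her crossings and nestings. We also use the inequality of Diaconis and Graham~\cite{DG}: the total displacement of a permutation is at most twice its number of inversions.

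\section{Instances with a Nearly Perfect Solution}\label{sec:setting}

\subsection{The setting}

Each construction in this paper is a polynomial-time algorithm specified by finitely many rational constants and case choices. List these algorithms and their reversals as $A_1,A_2,\dots$, starting with the happy swap algorithm. We will show that for some $N$, Theorem~\ref{thm:gap} holds with $\eps_0=1/N$ for the algorithm that returns the best output of $A_1,\dots,A_N$. Suppose not, and choose a counterexample for each $N$. As $N\to\infty$,
\begin{itemize}
\item[(A)] $\OPT=(\frac12+o(1))D$;
\item[(B)] every fixed algorithm in the list gains at most $o(D)$.
\end{itemize}
\emph{All statements from here to the end of Section~\ref{sec:hubs} refer to this sequence of instances}, and they end in a contradiction. We pass to subsequences without comment. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on parameters fixed earlier, but not on those chosen later.

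A step of a token is \emph{backward} if it leads away from the destination. A token with $b$ backward steps makes $|t|+2b$ steps in all. So by (A), an optimal solution has $o(D)$ backward steps. By (B), only $o(D)$ tokens are not home. Hence tokens of bounded length have $o(D)$ traversals.

A \emph{scale} is a power of two. We will construct \emph{families} of objects, each having a scale $d$ and a set of $\Theta(d)$ tokens. No token belongs to two members of a family, and every family is the output of one of our constructions. The \emph{weight} of a family is $\sum d^2$. A family is \emph{substantial} if its weight is $\Omega(D)$, and \emph{negligible} if its weight is $o(D)$.

Members of bounded scale are negligible, so we assume that $d$ is large and ignore rounding. To \emph{separate the scales} means to keep the heaviest residue class of $\log_2 d$ modulo a large constant. Distinct scales then differ by as large a constant factor as we wish.

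\subsection{Two lower bounds}

\begin{lemma}\label{lem:short}
For fixed $K$, all but $2D/K+o(D)$ swaps of an optimal solution carry out, for the first time, a traversal $(t,e)$ with $|t|\le Kf(e)$. In particular, at least $0.45D$ traversals have $|t|\le100f(e)$, and edges of bounded flow carry $o(D)$ traversals.
\end{lemma}

\begin{proof}
In all but $o(D)$ swaps, both tokens carry out a traversal for the first time. Charge such a swap to a token $a$ whose apex is at least as low as that of its partner.

On one arm of $a$, let $e'$ be the highest edge with $f(e')<|a|/K$. Suppose that a swap charged to $a$ takes place on an edge of this arm with flow less than $|a|/K$. Then the partner also traverses $e'$, in the direction opposite to $a$. An optimal solution never swaps the same two tokens twice~\cite{Bin}, so there are at most $f(e')$ such swaps. Summing over both arms of all tokens gives the main statement.

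For the last statement, note that an edge $e$ is used at least $f(e)$ times and that tokens of bounded length have $o(D)$ traversals. Then let $K$ grow.
\end{proof}

The next lemma says that tokens cannot overtake cheaply where there is no room.

\begin{lemma}\label{lem:nested}
There is an absolute constant $C_0$ with the following property. Let $U$ be a path, oriented from left to right. Let $X$ and $Y$ be disjoint sets of $m$ tokens, and let $1\le r\le m/C_0$. Suppose that:
\begin{enumerate}
\item every token of $Y$ traverses all of $U$ from left to right;
\item the paths of $X$ stay within distance $r$ of the vertices of $U$ that are at distance at least $m$ from its ends, and they contain at most $m^2/C_0$ right-to-left traversals of $U$ in total;
\item at most $m/C_0$ vertices outside $U$ are within distance $2r$ of $U$ and are nearest to an interior vertex of $U$.
\end{enumerate}
Then in every solution, $X\cup Y$ makes at least $mr/C_0$ backward steps.
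\end{lemma}

\begin{proof}
Suppose not, and drop the tokens with $r$ or more backward steps. At least $m/2$ tokens remain in each set, and they stay within distance $r$ of their paths. The \emph{position} of a vertex or token is the nearest vertex of $U$. For an interval $I$ of positions, let $\nu(I)$ count the vertices in condition 3 with position in $I$. Put
\[
\lambda(i)=\max\bigl(\{1\}\cup\{\nu(I)-\tfrac1{10}\operatorname{dist}(i,I):\ \nu(I)\ge|I|\}\bigr).
\]
Then $\lambda\le m/C_0$, and $\lambda$ changes by at most $1/10$ between neighbours. The interval $J$ of radius $5\lambda(i)$ about $i$ has $\nu(J)=O(\lambda(i))$.

Call an edge of $U$ \emph{rough} if it is within distance 1 of a position with $\lambda>1$ or $\nu>0$. By the Vitali covering lemma, there are $O(m/C_0)$ rough edges.

Define coordinates by $u(i+1)=u(i)+1/\lambda(i)$. Let $\Phi$ be the sum, over $x\in X$ and $y\in Y$, of $u(y)-u(x)$ truncated to $[-1,1]$. During the solution, $\Phi$ rises from $-|X||Y|$ to $|X||Y|$.

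A step at position $i$ changes $O(\lambda(i))$ terms by at most $1/\lambda(i)$ each, so it changes $\Phi$ by $O(1)$. A swap on an edge that is not rough increases $\Phi$ only if it moves a token of $X$ to the left. Our tokens make $O(m^2/C_0)$ leftward steps, and therefore $O(m^2/C_0)$ steps on rough edges. So $\Phi$ rises by $O(m^2/C_0)$, which is a contradiction if $C_0$ is large.
\end{proof}

\section{Crowded Edges}\label{sec:crowded}

A token has scale $d$ if $d\le|t|<2d$. Let $K_0=4K$ be a large absolute constant. A traversal $(t,e)$ by a token of scale $d$ is \emph{crowded} if at least $K_0d$ tokens of that scale traverse $e$ in the same direction.

\begin{proposition}\label{prop:crowded}
There are $o(D)$ crowded traversals.
\end{proposition}

The idea is to keep tokens that are home away from the crowded edges, so that the happy swap algorithm never shoves there.

\subsection{Forming groups}

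Suppose that there are $\eta D$ crowded traversals. By reversal, we may assume that half of them go upward. Put $\alpha=\eta/100$, and for scale $d$ put $L=\alpha d$.

Consider a scale $d$ and a vertex $z$ whose depth is a multiple of $L$. If at least $Kd$ ungrouped tokens of scale $d$ have their tails in $T_z$ and their apexes at least $L$ above $z$, put all of them into a \emph{group} $A$. Repeat while possible.

At most $2\alpha D$ upward traversals are within $2L$ of the apex. The pairs of an edge and a scale for which these form a majority account for at most $4\alpha D$ traversals. For every other crowded pair, at least a quarter of the traversals belong to grouped tokens. Hence the grouped tokens have total length $\Omega(D)$.

Fix $B$. For $t\in A$, an upward traversal $(t,e)$ below $z$ is \emph{private} if fewer than $B$ tokens of $A$ traverse $e$ upward. The private edges of $t$ form an initial segment of its path. Each edge has at most $b=B(2/\alpha+1)$ private traversals of each scale.

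\begin{lemma}\label{lem:private}
For every fixed $B$, there are $o(D)$ private traversals.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and then a large constant $F_0$. Let $p(e)$ count the private traversals of $e$. Call a private traversal by a token of scale $d$ \emph{deep} if it is followed by $\eps d$ more private edges. For a private traversal $(t,e)$ of scale $d$, let $q(t,e)$ count the deep traversals of $e$ that have scale at least $8d/\eps$. In each group, mark the $\eps|A|$ tokens with the largest values of $\max_e q(t,e)$.

Discard the edges with $p(e)\le F_0$. Each has either $p(e)\le\eps f(e)$ or bounded flow, so Lemma~\ref{lem:short} applies. Also discard the edges at which fewer than half of the private traversals are deep, or at least an eighth are marked. In all we lose $O(\eps D)+o(D)$ private traversals.

Let $e$ be a remaining edge and $p=p(e)$. Sort its deep traversals by scale, and call the last $p/4$ of them \emph{long}. Among the first $p/8$ there is an unmarked token $t$, say of scale $d$ and in the group $A$ with vertex $z$. The long tokens have scale at least $2^{p/8b-1}d$, so $q(t,e)\ge p/4$.

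Since $t$ is unmarked, $\eps Kd$ tokens of $A$ have private edges with $q\ge p/4$. The highest of these edges lie in disjoint subtrees, and there are at least $\eps Kd/B$ of them. So at least $\eps Kdp/4B$ tokens pass $z$ and then have at least $\eps d'/2$ further private edges, where $d'$ is their own scale.

Let $F$ be the largest power of two that is at most $\eps Kdp/4B$. Since $d$ and $p$ are large, $F\ge\max\{4p,2d\}$. Also $F\le\eps|t'|$ for every long token $t'$ at $e$. At most $b$ of the tokens passing $z$ have any one scale. Hence the first $\Lambda(F)=\eps2^{F/2b}/4$ edges above $z$ have at least $F/2$ private traversals each.

Thus $p(e)\le F/4$, while a run of $\Lambda(F)$ edges with at least $F/2$ private traversals begins within distance $F$ above $e$. A vertical path of length $\ell$ has at most $F(1+\ell/\Lambda(F))$ edges with this property. Summing over the powers of two $F_0\le F\le\eps|t'|$, we see that a token $t'$ is long at no more than $3\eps|t'|$ edges. So the remaining edges have at most $12\eps D$ private traversals.
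\end{proof}

\subsection{Keeping a path clear}

\begin{proof}[Proof of Proposition~\ref{prop:crowded}]
For a group $A$, let $S_A$ be the subtree formed by the paths from its tails up to $z$. It has at most $2d|A|/B$ edges that are not private. By Lemma~\ref{lem:private}, for any fixed $\zeta>0$ we can keep groups of total length $\Omega(D)$ that have $|S_A|\le\zeta d|A|$.

Let $\eps$ be a small absolute constant. We can cover $S_A$ by $2|S_A|/\eps L+1$ balls of radius $\eps L$. Choose $\zeta$ so small that among any $|A|/4$ vertices of $S_A$, some $B'=K/8\alpha$ lie in one ball.

Let $Q$ be the path of length $L$ that goes up from $z$. A token of $A$ is \emph{waiting} until it reaches $Q$, and the group is \emph{active} while more than half of its tokens are waiting. Run the happy swap algorithm on the tails. Between its swaps, apply these rules for every active group.
\begin{enumerate}
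\item If a token is home on $Q$, it becomes a \emph{dummy} of $A$ and is sent back.
\item To \emph{send back} a dummy, choose $B'$ waiting tokens in one ball that were never chosen before. Let $c$ be the lowest common ancestor of their vertices. Exchange the dummy with one of them.
\item If the dummy is at $c$ and one of its chosen tokens is strictly below $c$, exchange the two.
\item If the dummy is at $z$ and rule 3 does not apply, send it back again.
\end{enumerate}
When a group stops being active, its dummies become ordinary tokens. Until then they never get home, so no other group takes them. A group has at most $L+1$ dummies.

When a dummy leaves $c$, its chosen tokens are all ahead of it. Tokens going up a common path do not overtake each other, so they have all reached $Q$ when rule 4 applies. It follows that at most $(L+1)B'\le|A|/4$ waiting tokens have been chosen at any time, and rule 2 can always be carried out.

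It also follows that rule 2 is used at most $L+1+|A|/B'$ times, at distance $O(d)$. Rule 3 is used at most once for each token, at distance at most $2\eps L$. So the exchanges of the group have total distance $O((1/K+\eps)|A|L)$, with an absolute implied constant.

After a shove, the next swap on the same edge is a happy swap that returns the displaced token. If the exchanges have total distance $R$, there are at most $D/2+R$ happy swaps. Hence the gain is at least the number of happy swaps that do not follow a shove in this way, minus $4R$.

There are no shoves on $Q$ while $A$ is active, and at least $|A|/4$ tokens of $A$ traverse all of $Q$ in that time. Each group therefore contributes at least $|A|L/4-O((1/K+\eps)|A|L)\ge|A|L/8$. This contradicts (B).
\end{proof}

Summing over scales gives the form that we use later.

\begin{corollary}\label{cor:sparse}
Apart from $o(D)$ traversals, every edge is traversed by at most $4K_0x$ tokens of length at most $x$, for every $x$. In particular, for fixed $C$, at most $2K_0D/C+o(D)$ traversals have $f(e)\ge C|t|$.
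\end{corollary}

\section{Lines}\label{sec:lines}

An \emph{$\alpha$-line} of scale $d$ consists of a vertical path $W$, possibly a single vertex, and $\alpha d$ tokens of length at most $d/\alpha$. Either all their tails or all their heads lie in the subtree of the lowest vertex of $W$, and their apexes are at least $\alpha d$ above the highest vertex of $W$. Let $W^+$ be $W$ extended upward by $\alpha d/8$. The \emph{side vertices} of the line are the descendants of vertices of $W$ that are not on $W$.

\begin{lemma}\label{lem:exist}
For $\alpha=10^{-4}$, there is a substantial family of $\alpha$-lines in which $W$ has length $\alpha d$.
\end{lemma}

\begin{proof}
Consider the traversals $(t,e)$ with $|t|\le100f(e)$ that are at least $2\alpha d$ below the apex, where $d$ is the scale of $t$. By Lemma~\ref{lem:short} there are at least $0.44D$ of them. While $\alpha d$ unused tokens of one scale have such a traversal of the same edge in the same direction, make them a line. The tokens left unused have at most $400\alpha f(e)$ of these traversals at each edge $e$, and so at most $0.02D$ in all.
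\end{proof}

\begin{lemma}\label{lem:tame}
For all $\alpha,\theta,\eta>0$ there is a constant $C$ such that, after we discard weight $\eta D+o(D)$ from a family of $\alpha$-lines, every remaining line has these properties.
\begin{itemize}
\item[(a)] Some edge between $\alpha d/4$ and $\alpha d/2$ above $W$ has flow at most $Cd$. We call it the \emph{witness}. The vertices at most $2d/\alpha$ below it form the \emph{region} of the line.
\item[(b)] At most $Cd$ tokens of length at least $\theta d$ meet the region, and at most $Cd$ vertices of the region lie on more than $\theta d$ paths.
\item[(c)] Apart from $o(d)$ \emph{exceptional} edges, each edge of the region is traversed by at most $5K_0\theta d$ tokens of length less than $\theta d$.
\end{itemize}
\end{lemma}

\begin{proof}
If a line has no witness, its tokens have $\alpha^2d^2/4$ traversals with $f(e)\ge\alpha C|t|$. So (a) follows from Corollary~\ref{cor:sparse}.

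Suppose that several lines of scale $d$ have witnesses on a vertical path of length $\alpha d/4$. All their tokens traverse the highest of these witnesses, so there are $O(1)$ such lines. Consequently each vertex lies in $O(1)$ regions of each scale.

A token that meets a region either traverses the witness or has its apex in the region. For each line, multiply $d$ by the number of apexes in its region that belong to tokens of length at least $\theta d$. The sum over all lines is at most $\sum_t\sum_{d\le|t|/\theta}O(d)=O(D/\theta)$. Markov's inequality gives the first part of (b), and the same sum taken over vertices gives the second.

An edge that violates the bound in (c) carries at least $K_0\theta d$ of the $o(D)$ traversals set aside in Corollary~\ref{cor:sparse}. So the corresponding sum for (c) is $o(D)$.
\end{proof}

In an algorithm, $o(d)$ is replaced by a sufficiently small constant multiple of $d$.

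\begin{lemma}\label{lem:sep}
Consider a family of lines with witnesses, and assign to each line $O(1)$ vertical paths of length $O(d)$. We can keep a constant fraction of the weight so that regions of equal scale are disjoint, and no path assigned to a line meets $W^+$ for another line of equal or larger scale.
\end{lemma}

\begin{proof}
Let $P$ be assigned to a line of scale $d$. If $W^+$ meets $P$ for a line of scale $d'\ge d$, then the witness of that line is on the way from $P$ to the root, within distance $O(d')$. So there are $O(1)$ such lines of each scale.

If $d'/d$ is large, this witness is above $P$. The tokens of any much larger line whose $W^+$ meets $P$ would then traverse it, contrary to (a). So $P$ has $O(1)$ conflicts in all. Likewise, a region meets only $O(1)$ regions of its own scale whose witnesses are not lower than its own. A directed graph of bounded out-degree can be coloured with $O(1)$ colours, and we keep the heaviest colour class.
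\end{proof}

\section{The Compaction Algorithm}\label{sec:compact}

A vertex is a \emph{defect} if it is a hole with a live child, or if it holds an end whose other end is strictly below it. Let $v$ be a deepest defect. Below $v$, every end at a live vertex points up, and the parent of a live vertex is live or is $v$. The \emph{compaction algorithm} repeatedly performs one of two steps at $v$.
\begin{itemize}
\item \emph{Fill.} If $v$ is a hole, swap both of its ends with those of a live child. This takes two swaps and reduces $D$ by 2.
\item \emph{Visit.} Otherwise, swap an end at $v$ down to the other end of its token, say at distance $y$. This \emph{passes} $y$ ends and moves each of them up by one. It takes $y$ swaps and reduces $D$ by $2y$.
\end{itemize}
When there are no defects, all tokens are home. The gain is the total number of ends passed in visits. Until its token is resolved, an end only moves up its arm. In particular, tails on a vertical path keep their order, and so do heads.

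\subsection{Crossed pairs}

A \emph{bundle} of scale $d$, with parameter $\beta$, is a set of $\beta d$ tokens of length at most $d/\beta$. Their tails lie on a vertical path, and their heads lie in a subtree $T_z$ with $z$ at least $\beta d$ below every apex. In addition, one of the following holds.
\begin{itemize}
\item[(a)] The tokens have a common apex, above all the tails. A token is \emph{inner} to another if its tail is higher.
\item[(b)] Each tail is at its own apex. A token is \emph{inner} to another if its tail is lower.
\end{itemize}
The bundle is \emph{straight} if the heads also lie on a vertical path. Two tokens of a straight bundle are \emph{nested} if the inner one has the higher head, and \emph{crossed} otherwise.

\begin{lemma}\label{lem:cross}
Let $a$ be inner to $b$ in a bundle. If $b$ is resolved first, then its visit passes the tail of $a$. If $a$ is resolved first, and the head of $b$ is then above the head of $a$, the visit passes the head of $b$. Hence in a family of straight bundles there are $o(D)$ crossed pairs.
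\end{lemma}

\begin{proof}
In type (a), an end cannot reach the common apex while the corresponding end of the other token is ahead of it. So the other end makes the visit and passes the stated end. In type (b), the tail of $a$ is a defect from the start. Thus $a$ is resolved before any step above its apex, and the head of $b$ is then still at or below that apex. The last statement follows from (B).
\end{proof}

\subsection{Parking}

We will run the algorithm on a tree with extra leaves, called \emph{slots}. The parent of a slot is its \emph{gate}. A hole at a gate is filled from a slot only when there is no other live child, and then from the lowest-numbered one. In the real tree, a slot is some vertex near the gate, and a swap with a slot is carried out as an exchange.

To \emph{park} a head that stands at a gate, we first let tails whose apex is the gate make their visits, until the tail at the gate points up. Then we swap both ends at the gate with those in a slot. A visit to the tail in the slot pushes the parked head out, and we park it again at once. The head is \emph{released} when a hole is filled from its slot. It therefore leaves behind everything else in the subtree of the gate, except the contents of other slots.

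Special actions such as parking count as defects at the vertex where they occur, and take precedence over ordinary steps there.

\section{Room Beside a Line}\label{sec:side}

\begin{proposition}\label{prop:side}
For all $\alpha,\eta>0$ there is $\rho>0$ with the following property. If every member of a family of $\alpha$-lines has $\alpha d$ side vertices within distance $\rho d$ of $W$, then the family has weight at most $\eta D+o(D)$.
\end{proposition}

We use the side vertices to pull apart pairs of heads that were once adjacent. Later we decide which head was which, in whichever way gives a long visit.

\begin{proof}
Suppose that the weight is at least $\eta D$. By reversal, we may assume that the ends in the definition of the lines are heads. Put $k=\alpha d/1000$. Choose $\theta$ small compared with $\alpha^3$, and apply Lemma~\ref{lem:tame} with a constant $C\ge1$. We choose $\rho$ last.

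\paragraph{Light vertices.}
Call a vertex \emph{light} if it lies on at most $\theta d$ paths. We claim that each line has $\alpha d/2$ light side vertices within distance $\rho d+1$. By (b), this is clear if there are more than $2Cd$ side vertices within that distance.

Otherwise, at most $\alpha d/4$ of those within distance $\rho d$ have more than $\Delta=8C/\alpha$ children. A vertex that has at most $\Delta$ children and is not light has an edge traversed by $\theta d/2\Delta$ tokens. Apply Lemma~\ref{lem:tame} again with a much smaller $\theta'$. Unless this edge is exceptional, half of these tokens have length at least $\theta'd$. There are $O(d)$ such tokens, and each traverses $O(\rho d)$ of the edges in question. So only $O(\rho d)+o(d)$ vertices are of this kind, and the claim follows.

\paragraph{Making slots.}
Keeping half the weight, we may assume that every line has $\alpha d/4$ of these light vertices at depths of one fixed parity. Separate the scales. Apply Lemma~\ref{lem:sep}, assigning to each line the path from the bottom of $W$ to the highest apex of its tokens.

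Go through the lines by decreasing scale. Accept a line if it can \emph{borrow} $k$ of its light vertices that are not yet borrowed, and can choose $3k$ of its tokens with no end on a borrowed vertex. A rejected line has lost $\Omega(d)$ vertices or tokens, while one borrowed vertex affects at most three lines of each scale. So the accepted lines have a constant fraction of the weight.

Cut $W^+$ into pieces of length $\rho d$. In each piece choose an unborrowed vertex whose parent edge is not exceptional, and let $y$ be the one in the second piece. Delete each borrowed vertex, joining its children to its parent. Reattach it, with the ends that it holds, as a slot at the chosen vertex three pieces above the piece from which it hung. Number the slots of a line by the heights of their gates, from the bottom up.

No two borrowed vertices are adjacent, so distances between unborrowed vertices shrink by a factor of at most 2. Smaller lines borrow no vertex of $W^+$ and move our heads only slightly. Hence the chosen heads are still below $y$, and their apexes are more than $k$ above all the gates.

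\paragraph{Pairs.}
Run the compaction algorithm. Name the first $2k$ chosen heads that reach $y$ as $q_1,\dots,q_k,p_1,\dots,p_k$, in order of arrival. Park $q_i$ in slot $i$ when it reaches that gate. The heads then leave the gates in the order $p_1,\dots,p_k,q_1,\dots,q_k$.

At some moment $p_i$ is at the gate of slot $i$, adjacent to $q_i$. At any later time we may \emph{trade} them, by inserting one swap at that moment into the sequence of head swaps. This interchanges their present positions and moves nothing else. It leaves $D$ unchanged as long as neither head has passed the lower of the two apexes. Call this apex $w$, and let $t$ be a token of the pair with apex $w$.

We intervene once for each pair, at the first of these two moments.
\begin{enumerate}
\item The tail of one of its tokens is about to make its visit. We trade if necessary, and if already possible, so that the head of this token is in the rear position.
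\item The front position reaches $w$. We let other tails with apex $w$ make their visits, and use case 1 if a tail of the pair arrives at its apex $w$. Otherwise there are two possibilities. If the tail of $t$ is at least $k/100$ below $w$, we put the head of $t$ in front and let it visit. If not, we put the head of $t$ in the rear, exchange the tail of $t$ with the tail at $w$, and let that tail of $t$ visit.
\end{enumerate}
The exchange in case 2 loses at most $k/10$. It moves no head and changes no other token's apex.

An \emph{event} is the first resolution in a pair, or the resolution of a chosen token whose head has not reached $y$. A line has at least $k/10$ events, and we consider its first $k/10$.

If the head being visited has not left the gates, the visit gains at least $k$. If both heads of a pair have left, then $k-1$ named heads were placed between them. At most $k/5$ of these have been resolved, so the rear position is at least $k/2$ below $w$. In every case the event gains at least $k/100$, after the loss from the exchange. So the line gains at least $k^2/1000$ before the following costs.

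\paragraph{Costs.}
A swap across a deleted vertex takes three real swaps. Fills and visits use an edge at most twice for each unit of flow, so this costs $O(k\theta d)$ for each line. Moving the borrowed vertices lengthens $2k$ paths by $O(\rho d)$, which costs $O(k\rho d)$ in all.

Each swap with a slot costs $O(\rho d)$. Apart from $O(k)$ of them, these swaps come from parked tails that are resolved in their slots, with $O(1)$ swaps for each such tail. These tails traverse the edge above a gate. There are $O(1/\alpha\rho)$ gates, so by (b) and (c) their number is at most $Cd+O(\theta d/\alpha\rho)$.

A tail displaced in case 2 may add to this count. By Lemma~\ref{lem:sep} it is not displaced across a gate of larger scale, so it adds only $O(\rho d)$ to the cost of its event.

The total cost for a line is $O(\theta d^2/\alpha+C\rho d^2)$, which is much less than $k^2/1000$. This contradicts (B).
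\end{proof}

We will repeatedly use the following way of finding side vertices. Suppose that a subtree hanging from a path holds $g\le\rho d$ specified heads, or has flow $g\le\rho d$ on its top edge. Then it has at least $g$ vertices, and hence at least $g$ vertices within distance $\rho d$ of the path.

\section{Straightening a Bundle}\label{sec:straight}

\begin{proposition}\label{prop:straight}
Every substantial family of bundles yields a substantial family of straight bundles, each contained in an original bundle and having the same type.
\end{proposition}

If the heads of a bundle fan out into thin branches, a few inner heads can be held back cheaply. They then arrive after all the outer heads, which creates many crossed pairs.

\begin{proof}
Let $I$ and $O$ be the inner and outer halves of a bundle. Choose $\theta$ small compared with $\beta$, and call an edge \emph{thin} if its flow is at most $\theta d$.

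Regard the bundle as a line with $W=\{z\}$, and apply Lemma~\ref{lem:tame} with $\theta/10K_0$. An edge that is neither thin nor exceptional is traversed by $\theta d$ of the $O(d)$ tokens in (b). So at most $A=O(1)$ such edges lie in disjoint subtrees. Those below $z$ are therefore covered by $A$ downward paths from $z$. Let $Z$ be the union of these paths.

Choose $\theta'\le\theta$ small in terms of $A$ and the weight of the family. Let $S$ be the set of edges below $z$ that have at least $\theta'd$ heads of $I$ below them.

\paragraph{Case 1: $S$ is within distance $\theta'd$ of $Z$.}
One of the $A$ paths contains the nearest vertex of $Z$ for at least $|I|/A$ heads. If half of these heads are on the path, they form a straight bundle.

Otherwise consider the heads off the path. Each component outside $S\cup Z$ holds fewer than $\theta'd$ heads of $I$. So we can assign to these heads distinct vertices within distance $3\theta'd$ of the path, hanging from the same places. Cut the path at the median of these places. The heads in the lower half make the upper part of the path into a line, and those in the upper half give it $|I|/4A$ side vertices. By Proposition~\ref{prop:side}, such bundles have small weight if $\theta'$ is small.

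\paragraph{Case 2: $S$ has a vertex at distance $\theta'd$ from $Z$.}
We show that a substantial family of such bundles contradicts (B).

Let $\Pi_0$ run from this vertex to the ancestor $\beta d/2$ above $z$. It is the path of a line, and all but $o(d)$ of its lowest $\theta'd$ edges are thin. By Proposition~\ref{prop:side}, we may assume that it has at most $\theta'd$ side vertices within distance $\rho d$, for some $\rho>0$.

Call a vertex of $\Pi_0$ a \emph{junction} if a side edge there has flow at least $\rho d$. There are at most $g=\theta'/\rho$ junctions. The side edges at all other vertices have total flow at most $\theta d$.

Let $C_1$ be a large absolute constant. Apply Lemma~\ref{lem:tame} to $\Pi_0$ with $\theta_2=\theta/5K_0g$. Choose $k=\xi d$, with $gk\le\theta'd/1000$, so that:
\begin{itemize}
\item two junctions are at distance either at most $k$ or more than $100k$, so that they form clusters;
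\item at most $\theta d$ of the tokens in (b) have their apexes between $2k$ and $(C_1+3)k$ above a junction.
\end{itemize}
A long enough, rapidly decreasing list of constants contains such a $\xi$. Indeed, the first condition fails for at most $g^2$ entries, and each token is counted in the second for at most $g$ entries.

Let $\Pi\subseteq\Pi_0$ start just above a thin edge $e_0$ and end at least $\beta d/4$ above $z$. Choose both ends more than $100k$ from every junction. \emph{Mark} $k$ heads of $I$ that lie below $e_0$.

For each cluster on $\Pi$, with lowest junction $x$, choose a gate between $2k$ and $3k$ above $x$ whose parent edge is not exceptional. Give it $k$ slots, initially holes. In total, at most $2\theta d$ tails traverse the edge above a gate and have their apex within $C_1k$ of that gate.

Separate the scales, and apply Lemma~\ref{lem:sep} with $\Pi_0$ and the path from the lowest tail to the highest apex. Then the paths $\Pi$ are disjoint. Run the compaction algorithm with two more rules.
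\begin{enumerate}
\item If a marked head on $\Pi$ has an unmarked head directly below it on $\Pi$, swap the two.
\item When a marked head reaches the vertex $2k$ below a cluster, park all the marked heads in the slots of that cluster. Do this by exchanging both ends at each of their vertices with a hole in a slot.
\end{enumerate}

By rule 1, once the defects at and below them are removed, the marked heads on $\Pi$ occupy its lowest live vertices. So when rule 2 applies, they are all within distance $k+1$ of each other. Just below them, $\Pi$ has $k$ vertices whose subtrees consist of holes. The algorithm never touches these vertices again, so they can serve as the real slots, at distance $O(k)$ from the gate.

The marked heads are released only when everything else below the gate has left. Hence rule 1 is applied only to heads that enter $\Pi$ through $e_0$ or at a vertex that is not a junction. It loses at most $2k\theta d$ in all.

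Each parking costs $O(k)$. Rule 2 accounts for $gk$ of them, and the tails that it moves cause at most $gk$ more. At most $2\theta d$ others are caused by tails with a nearby apex. Every remaining one follows a visit that gains at least $C_1k$, and half of that gain pays for it. Thus the costs not paid in this way are $O(k\theta d)$, with an absolute implied constant.

To use Lemma~\ref{lem:cross}, we need that the tail of a marked token is not parked by another bundle. This is automatic in type (b). In type (a), Lemma~\ref{lem:sep} excludes bundles of equal or larger scale. The edges above an inner tail are traversed by all of $O$, so none is the edge above a gate of smaller scale. A smaller bundle can therefore move such a tail only by rule 2, and only if its path $\Pi$ contains our apex. There is at most one such bundle of each scale, and together they affect at most $k/10$ marked tokens.

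Let $a$ be any other marked token. If it is resolved before its head leaves the top of $\Pi$, its visit gains at least $\beta d/2=|O|$. Otherwise all unresolved heads of $O$ are ahead of its head when it leaves, and Lemma~\ref{lem:cross} gives one passed end for each token of $O$. So the bundle gains at least $0.45\,k|O|-O(k\theta d)=\Omega(d^2)$, which contradicts (B).
\end{proof}

\section{Hubs}\label{sec:hubs}

\subsection{Finding hubs}

We first look at the tokens that have an end on the path of a line.

\begin{lemma}\label{lem:occ}
For all $\alpha,\beta,\eta>0$ there is $\theta>0$ with the following property. In a family of $\alpha$-lines, those for which $\beta d$ ends on $W$ belong to tokens of length outside $[\theta d,d/\theta]$ have weight at most $\eta D+o(D)$.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas~\ref{lem:tame} and~\ref{lem:sep}, we may assume that the paths $W$ are disjoint, losing a factor that does not depend on $\theta$. An end lies on at most one of them, so lines with $\beta d/2$ ends of tokens longer than $d/\theta$ have weight $O(\theta D)$.

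For the other lines, put $m=\min\{\alpha,\beta\}d/16$. Let $X$ consist of $m$ short tokens that have an end on $W$ at least $m$ above its bottom. Let $Y$ consist of $m$ tokens of the line, and let $U=W^+$. By Proposition~\ref{prop:side}, after discarding small weight, condition 3 of Lemma~\ref{lem:nested} holds with $r=\rho d$ for some fixed $\rho$. Condition 2 holds if $\theta$ is small. So every solution has $\Omega(D)$ backward steps, contrary to (A).
\end{proof}

A \emph{$(\beta,r)$-hub} of scale $d$ consists of a vertex $w$ and $\beta d$ tokens of length at most $d/\beta$. Their tails and apexes lie on a path going down from $w$, and the apexes are within distance $rd$ of $w$. Moreover, $w$ has at least $\beta d$ descendants within distance $rd$.

\begin{lemma}\label{lem:hubs}
Consider a substantial family of lines with disjoint paths $W$. Suppose that each $W$ holds the tails of $\beta d$ tokens of length in $[\beta d,d/\beta]$, which we call its \emph{occupants}. Then there are $\beta',c>0$ such that, for every $r>0$, lines of total weight at least $cD$ have a $(\beta',r)$-hub made of occupants.
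\end{lemma}

\begin{proof}
The \emph{trunk} is the vertical path from the bottom of $W$ to the highest apex of an occupant. For $\gamma>0$, consider two possibilities for a line:
\begin{itemize}
\item[(i)] a third of the occupants have their heads on the trunk;
\item[(ii)] some vertex hanging at distance $\gamma d$ from the trunk has $\gamma d$ heads of occupants in its subtree.
\end{itemize}

\paragraph{Case 1: for some $\gamma$, a substantial subfamily satisfies (i) or (ii).}
Under (i), take tokens that go in the same direction and whose upper ends lie in one interval of length $\beta d/4$. Up to reversal, they form a straight bundle of type (b).

Under (ii), half of the $\gamma d$ tokens have their tails on the same side of the point where that subtree hangs from the trunk. They form a bundle, and Proposition~\ref{prop:straight} applies. Either way we get a substantial family of straight bundles, each with $m=\Omega(d)$ tokens.

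By Lemma~\ref{lem:cross}, almost all of these bundles have fewer than $m^2/1000$ crossed pairs. Rank their tails and their heads from inner to outer. By the Diaconis--Graham inequality, there is a set $X$ of $m/5$ tokens with both ranks at most $0.3m$, and a set $Y$ of $m/5$ tokens with both ranks at least $0.7m$. Let $U$ be the path from the tail of rank $m/2$ to the head of rank $m/2$. Conditions 1 and 2 of Lemma~\ref{lem:nested} hold. So by (A), condition 3 fails for almost all bundles, at every fixed small radius $\rho d$. That is, $\Omega(d)$ vertices lie close beside $U$, with an implied constant independent of $\rho$.

In type (b), the tokens of $Y$ make $U$ into a line, and this contradicts Proposition~\ref{prop:side}. In type (a), they do the same for the two parts of $U$ that are at least $rd/8$ below the apex. For small $\rho$, Proposition~\ref{prop:side} shows that these parts account for few of the vertices, apart from small weight. So $\Omega(d)$ vertices lie within distance $rd/4$ of the apex. The ancestor $rd/4$ above the apex, or the root if that is nearer, is the vertex of a hub.

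\paragraph{Case 2: for every $\gamma$, the lines satisfying (i) or (ii) are negligible.}
Choose $\gamma$ small in terms of $r$. Two thirds of the occupants have their heads off the trunk. Since (ii) fails, we can assign to these heads distinct vertices within distance $3\gamma d$ of the trunk, hanging from the same places. By Proposition~\ref{prop:side}, we may assume that at most $\beta d/6$ of them hang from $W$. So $\beta d/2$ of them hang from the apexes of their tokens, above $W$.

Divide these tokens into four equal parts by the heights of their apexes. Suppose that the apexes of the third part span a distance of at least $rd/2$. Then the fourth part makes the trunk through the first two parts into a line with $\Omega(d)$ close side vertices. By Proposition~\ref{prop:side}, this happens only for small weight. In the remaining cases, the third part forms a hub.
\end{proof}

\begin{corollary}\label{cor:up}
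For all $\alpha,\beta>0$, the lines in a family of $\alpha$-lines for which $\beta d$ ends on $W$ have their apexes on $W$ are negligible.
\end{corollary}

\begin{proof}
Otherwise, make the paths disjoint, apply Lemma~\ref{lem:occ}, and reverse if necessary so that the ends are tails. Lemma~\ref{lem:hubs} then gives hubs on $W^+$ for arbitrarily small $r$. Their vertices are side vertices of $W^+$, apart from $rd$ of them. This contradicts Proposition~\ref{prop:side}.
\end{proof}

\subsection{Using hubs}

At a hub, we move some ends from the top of a path into nearby vertices. This lifts the tails behind them while their heads stay in place.

\begin{proposition}\label{prop:hubs}
For all $\beta,c>0$ there is $r>0$ such that every family of $(\beta,r)$-hubs has weight less than $cD$.
\end{proposition}

\begin{proof}
Suppose that the weight is at least $cD$. Let $\eps$ be a small absolute constant, and put
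\[
k=\beta d/100,\qquad s=\eps^2k,\qquad \tau=\eps s.
\]
We choose $r$ last, with $rd\le\tau/4$.

\paragraph{Preparing the hubs.}
The \emph{level} of a hub is the first multiple of $\tau$ that exceeds the depth of $w$ by at least $\tau$. Its \emph{stretch} $X$ consists of $3k$ vertices of the path of its tails, going down from that level. Let $X'$ be $X$ extended upward by $\tau/2$. Let $w^+$ be the ancestor $3\tau$ above $X$, using the root if that is nearer.

Half of the tails lie below $X$, so $X'$ is the path of a line whose parameter does not depend on $r$. Apply Lemmas~\ref{lem:tame} and~\ref{lem:sep} with the path from the bottom of $X$ to the ancestor $10\tau$ above its top. Separate the scales. Also keep one residue class of levels, so that distinct levels of equal scale differ by at least $100k$. The losses so far do not depend on $r$.

Call a tail \emph{far} if its apex is more than $\tau$ above $w^+$. After discarding small weight, we may assume that
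\begin{equation}\label{eq:regular}
\text{at most $\tau/10$ vertices of $X'$ hold a far tail or an end with its apex on $X'$.}
\end{equation}
Ends with their apexes on $X'$ are covered by Corollary~\ref{cor:up}. Far tails of tokens longer than $d/\theta$, for a small $\theta$, are covered by Lemma~\ref{lem:occ}. If there are $\tau/100$ other far tails, they form a line with $W=\{w\}$. This line has $\Omega(d)$ side vertices within distance $rd$, so Proposition~\ref{prop:side} applies when $r$ is small.

Call a descendant of $w^+$ \emph{usable} if it is at least $\tau/10$ above the level and its tail is not far. We give $k$ usable vertices to each of a constant fraction of the hubs, with disjoint sets for hubs of equal scale. Suppose that $n$ hubs of one scale share $w^+$. Their paths $X'$ supply $n\tau/4$ usable vertices, which is enough if $n\ge4k/\tau$.

If $n<4k/\tau$, keep one of these hubs and use its $\beta d$ vertices near $w$. This fails only if half of them hold far tails. Tokens longer than $d/\theta$ cause failures of weight $O(\theta D)$, since a vertex lies in at most one such set of each scale. The other far tails again form lines with $W=\{w\}$. Applying Proposition~\ref{prop:side} to each residue class of scales shows that these failures also have small weight.

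\paragraph{The sweep.}
To \emph{process} a vertex $v$ whose descendants have been processed, perform fills and visits until $T_v$ has no defect. If an unresolved token still has both ends in $T_v$, swap its higher end up to $v$ and down to its other end, and repeat. Going up $x$ edges loses $x$, and going down $y\ge x$ edges gains $y$. So processing has nonnegative gain. Afterwards the live vertices of $T_v$ form a subtree containing $v$, if there are any, and all their ends have apexes above $v$.

Process the tree one depth at a time, from the bottom up, but skip the stretches of hubs that have not had their turn. When the sweep has reached the level of a hub, we \emph{operate} that hub as described below. After that, we process again all vertices at or below the level that are not on such a stretch.

An operation \emph{hits} another hub each time it moves a token along that hub's stretch. It also hits it each time it exchanges an end of a token that has an end on that hub's stretch or usable vertices. We count only hits by operations of equal or larger scale. A hub that has been hit $\tau$ times is abandoned, and its stretch is no longer skipped.

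Smaller operations do no harm. By Lemma~\ref{lem:sep}, they take place in subtrees that avoid the stretch. They stay below the usable vertices, and they do not change the apexes of the tokens that we need.

An operation will consist of $O(k)$ moves, each hitting $O(1)$ hubs of each scale. So the abandoned weight is at most a constant times the weight of the hubs that are operated. It remains to show that an operation gains $\Omega(d^2)$.

\paragraph{Operating a hub.}
Consider the tokens with tails on its usable vertices or in the middle third of $X$. Leave out the $O(\tau)$ of them that are affected by hits or are exceptions in~\eqref{eq:regular}. Each remaining path has $O(\tau)$ edges above the level. Below the level, it runs through processed vertices and possibly a skipped stretch of equal or smaller scale. So all but $O(\tau)$ of its vertices there hold ends that point up.

Let $x$ and $y$ be the distances of the tail and the head below the level, counting 0 for an end above it. To resolve a token, swap its higher end up to the level, exchange it across the part above the level, and swap it down to the other end. This gains at least $|x-y|-O(\tau)$.

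Such a move exchanges two ends and shifts the others by at most one. It spoils $O(1)$ more vertices on any path. So after $j$ moves, the estimate is worse by only $O(j)$, except for $O(j)$ tokens that we leave out. All implied constants here are absolute.

Suppose first that at least $\tau$ of our tokens have $|x-y|\ge s$. We resolve $\Omega(\tau)$ of them, gaining at least $s/2$ from each, and stop.

Otherwise, $k/2$ of the usable vertices hold tails whose heads have $y<s$. Exchange heads to turn these vertices into holes. This loses $O(ks)$ and spoils at most $s$ vertices on any path below the level.

Take these holes one at a time. Exchange both ends of the hole with those at the top of $X$, and then move the hole down $X$ until it meets the previous one or the bottom. Each step down is a fill, which loses nothing if both ends involved point up. So this also loses $O(ks)$ in all.

The tails in the middle third of $X$ have now risen by $k/2$, while their heads have not moved. All but $O(\tau)$ of these tokens therefore have $y-x\ge k/2-s$. Resolve $\eps k$ of them. The total gain is at least
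\[
\eps k\bigl(k/2-O(\eps k)\bigr)-O(\eps^2k^2)=\Omega(d^2).
\]
So the sweep gains $\Omega(D)$, which contradicts (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Lemma~\ref{lem:exist} gives a substantial family of lines whose paths have length $\alpha d$. By Lemmas~\ref{lem:tame} and~\ref{lem:sep}, we may assume that these paths are disjoint. Every vertex holds a tail. So by Lemma~\ref{lem:occ}, after discarding small weight, each path has $\beta d$ occupants for some $\beta>0$.

Lemma~\ref{lem:hubs} now gives constants $\beta'$ and $c$ such that, for every $r>0$, there is a family of $(\beta',r)$-hubs of weight at least $cD$. This contradicts Proposition~\ref{prop:hubs}. Hence the sequence of counterexamples in Section~\ref{sec:setting} does not exist.
\end{proof}

\section{Conclusions and Open Questions}

The factor 2 is not the limit for token swapping on trees. Whenever almost every swap of an optimal solution helps both its tokens, a constant fraction of $D$ can be saved in polynomial time. The algorithm moves tokens that are home far away and later returns them, as the barriers of~\cite{Aich,WZ} require.

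Several questions remain.
\begin{enumerate}
\item What is the best polynomial-time approximation factor on trees? Even an explicit factor such as $1.99$ seems to need a different analysis.
\item Does a single simple algorithm beat 2? One candidate is the compaction algorithm with random choices and occasional parking.
\item Does the result extend to coloured tokens, where the destinations must also be chosen?
\item For token weights between $w_{\min}$ and $w_{\max}$, can the factor $1+w_{\max}/w_{\min}$ of Wein and Zhang~\cite{WZ} be improved for every ratio of weights?
\end{enumerate}

\end{document}
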